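\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,dsfont,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
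\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A short proof of the Benson--Etingof--Ostrik theorem on incompressible
symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of all twelve parts of the main theorem of Benson, Etingof
and Ostrik on the symmetric tensor categories $\Ver_{p^n}$ in characteristic
$p$. No existence theorem for abelian envelopes is used. The tensor structure
comes from a formal statement about modules over an endomorphism ring, and it is
rigid because every object is the image of a representation of $SL_2$.
Incompressibility follows from one trigonometric identity, satisfied by the
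Frobenius--Perron dimensions of the homology of a subcomplex of the Koszul
complex. This argument needs no induction on $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Deligne \cite{De}, supervector spaces receive a fiber functor
from any symmetric tensor category of moderate growth in characteristic zero.
Over an algebraically closed field $\kk$ of characteristic $p>0$ more targets are
needed. The first to be found were the semisimple categories $\Ver_p$ of
\cite{GK,GM}, followed by a chain $\cC_0\subset\cC_1\subset\cdots$ in
characteristic two \cite{BE1}. Benson, Etingof and Ostrik \cite{BEO}, and
independently Coulembier \cite{C}, placed both in a single family $\Ver_{p^n}$.
According to the recent preprints \cite{CF,OA}, every finite symmetric tensor
category over $\kk$ fibers over a member of this family. Our purpose is to give a
short proof of the theorem of \cite{BEO} which establishes its existence and
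structure.

Let $T_i$ be the indecomposable tilting module of highest weight $i$ for
$G=SL_2(\kk)$, and put $P=\bigoplus_{i=p^{n-1}-1}^{p^n-2}T_i$. As an abelian
category, $\Ver_{p^n}$ consists of the finite dimensional right modules over
$\End_G(P)$. The theorem reads as follows.

\begin{theorem}[\cite{BEO}, Theorem 1.3]\label{main}
The $\Ver_{p^n}$, $n\ge1$, are finite symmetric tensor categories, with tensor
subcategories $\Ver^+_{p^n}$ for $p^n>2$ (Theorem \ref{exist}). There are
symmetric tensor embeddings $\Ver_{p^n}\subset\Ver_{p^{n+1}}$, which restrict to
$\Ver^+_{p^n}\subset\Ver^+_{p^{n+1}}$ (Theorem \ref{incl}). Moreover:
\begin{enumerate}
\item Semisimplifying $\Rep_\kk(\ZZ/p)$ yields $\Ver_p$, while neither
$\Ver_{p^n}$ nor $\Ver^+_{p^n}$ is semisimple when $n\ge2$ (Corollary \ref{verp}).
\item If $p$ is odd, then $\Ver_{p^n}\simeq\Ver^+_{p^n}\boxtimes\sVec$
(Corollary \ref{super}).
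\item The categories $\cC_{2n-2}$ and $\cC_{2n-3}$ of \cite{BE1} are
$\Ver_{2^n}$ and $\Ver^+_{2^n}$ (Corollary \ref{chartwo}).
\item For $p^n>2$, the Grothendieck ring $\Gr(\Ver^+_{p^n})$ is the ring of real
cyclotomic integers $\mathcal O=\ZZ[2\cos(2\pi/p^n)]$. Also
$\Gr(\Ver_{p^n})\cong\mathcal O[\ZZ/2]$ for odd $p$, and
$\Gr(\Ver_{2^n})\cong\ZZ[2\cos(\pi/2^n)]$ (Proposition \ref{gr}, Corollary
\ref{super}).
\item $\FPdim(\Ver_{p^n})=p^n/(2\sin^2(\pi/p^n))$ (Proposition \ref{gr}).
\item Every tensor functor, braided or not, out of $\Ver^+_{p^n}$ ($p$ odd) or
$\Ver_{2^n}$ is an embedding of a tensor subcategory, so its target cannot have
smaller Frobenius--Perron dimension. The same holds for symmetric tensor functors
out of $\Ver_{p^n}$ and $\Ver^+_{2^n}$ (Theorem \ref{incomp}).
\item $\Ver_{p^n}$ lifts, as a braided category, to the semisimplified category
$\Ver_{p^n}(K)$ of tilting modules for quantum $SL_2$ at a root of unity of order
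$p^n$ in characteristic zero (Proposition \ref{lift}).
\item There are simple objects $\mathbb T^{[l]}_j$, for $1\le l\le n$,
$0\le j\le p-1$ and $(l,j)\ne(1,p-1)$, such that the products
$\mathbb L_i=\mathbb T^{[1]}_{i_1}\ot\cdots\ot\mathbb T^{[n]}_{i_n}$, with
$i=\sum_l i_lp^{n-l}<(p-1)p^{n-1}$, list the simple objects without repetition.
Those in $\Ver^+_{p^n}$ are the ones with even $i$ (Corollary \ref{tpt}).
\item $\Ver_{p^n}$ has $p-1$ blocks of each level $l=0,\dots,n-1$, and up to
equivalence a block depends only on $p$ and $l$. A block of level $0$ is
semisimple, of size $1$. A block of level $l\ge1$ has size $(p-1)p^{l-1}$, and for
$l=1$ it is equivalent to the non-semisimple block of the symmetric group
$\mathfrak S_p$ (Propositions \ref{blocks}, \ref{brauer}).
\item The stable Grothendieck ring of $\Ver^+_{p^n}$ is
$\FF_p[z]/z^{(p^{n-1}-1)/2}$ for odd $p$ and $\FF_2[z]/z^{2^{n-2}}$ for $p=2$.
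That of $\Ver_{2^n}$ is $\FF_2[z]/z^{2^{n-1}-1}$ (Proposition \ref{stable}).
\item Every nonzero Cartan number is a power of $2$, and a block of level
$l\ge1$ has Cartan determinant $p^{p^{l-1}}$ (Proposition \ref{cartan}).
\item For odd $p$ and $m\ge n$, the subcategory $\Ver_{p^n}\subset\Ver_{p^m}$ is
Serre (Proposition \ref{serre}).
\end{enumerate}
\end{theorem}

In \cite{BEO} the blocks are indexed by their size, that is, their number of
simple objects. This determines the level except when $p=2$ and $l\le1$, where
the two levels have to be kept apart (Example \ref{ver4}).

Two parts of the theorem have required most of the work. The first is
\emph{existence}. In \cite{BEO} it rests on a theory of splitting ideals: the
unit is built from a bar complex, then the tensor product is shown to be exact,
and then duals are constructed. The proof in \cite{C} uses categories of sheaves.
The general construction has since been extended and simplified in \cite{S,FLP}.
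The work closest to ours is that of Newton \cite{N}. Starting from a general
existence theorem for abelian envelopes, he extends the defining functor of
$\Ver_{p^n}$ to all $G$-modules which become tilting after tensoring with a
Steinberg module. He shows that the extension is essentially surjective, describes
$\Ver_{p^n}$ as a Serre quotient, and obtains the embeddings and part (8) from the
Frobenius twist and Steinberg's theorem. We use these ideas, but in the opposite
order. On Newton's larger category the functor $\Hom(P,-)$, taken modulo a tensor
ideal, is monoidal for formal reasons. It is essentially surjective because $P$ is
projective among modules with weights at most $p^n-2$. So every object of the
target has a dual, and no existence theorem is needed.

The second is \emph{incompressibility}, part (6). In \cite{BEO} it is proved by
induction on $n$, using the Frobenius functor and a case analysis of small tilting
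modules, and the case $p=2$ is taken from \cite{BE1}. For symmetric functors
there is also a route through maximal nilpotence \cite{CEO,CFNO}. Our argument,
which appears to be new, is as follows. Suppose that a tensor functor produces an
invariant in the $m$-th symmetric power of the tautological object, with
$0<m\le p^n-2$. The invariant generates a subcomplex of the Koszul complex, and the
Frobenius--Perron dimensions $h_j$ of its homology satisfy
\[
\sum_j h_jq^j=q^{m-1}+q^{p^n-1},\qquad q=e^{\pi\sqrt{-1}/p^n}.
\]
Each $h_j$ is zero or at least $1$, and this forces $m\equiv p^n \pmod 2$. For odd
$p$ there are thus no invariants of positive even degree, and incompressibility
follows at once. For $p=2$ a short additional argument is needed.

The remaining parts have direct proofs. Parts (4) and (10) are read off from one
presentation of the Grothendieck ring. Part (12) follows from the socle of a
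module of length two, and the powers of $2$ in (11) from the carries in a base $p$
addition. The lift (7) is not used for any other part.

No result of \cite{BEO,C,N} is assumed. We rely on standard facts about tensor
categories, $SL_2$ and the Temperley--Lieb category, stated where they are used.
Results of \cite{BE1} enter only in part (3), which concerns the categories defined
there.

Section \ref{s2} contains three general statements on monoidal categories, and
Section \ref{s3} the facts about $SL_2$. Theorem \ref{main} is proved in Section
\ref{s4}, and Section \ref{s5} gives two examples.

\section{Tensor products of modules over an endomorphism ring}\label{s2}

\subsection{Conventions}
Tensor categories and tensor functors are understood as in \cite{EGNO}. So tensor
categories are abelian and rigid with $\End(\one)=\kk$, and tensor functors are
exact and faithful. All functors are linear. An \emph{embedding} is an equivalence
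onto a tensor subcategory, that is, a full rigid monoidal abelian subcategory closed
under subquotients.

We use the following facts from \cite{EGNO}, Chapters 3, 4 and 6. Tensoring with a
nonzero object is exact and faithful. In a finite tensor category the projective
objects are the injective ones, and they form an ideal. The Frobenius--Perron
dimension $\FPdim$ is preserved by tensor functors. For a nonzero object it is at
least $1$, with equality exactly for invertible objects, and it bounds the absolute
values of its Galois conjugates. If $E:\cC\to\cD$ is a tensor functor and $\cC$ is
finite, then the subquotients of the objects $E(Y)$ form a finite tensor category,
the \emph{image} of $E$.

We also use, without further comment, that a linear functor on the projective
modules over an algebra, with values in an abelian category, extends uniquely to a
right exact functor on finitely presented modules. The same holds for functors of
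several variables and for natural transformations.

\subsection{The monoidal functor $F$}
Let $R$ be a commutative noetherian ring, and let $\cX$ be an additive $R$-linear
rigid braided category whose morphism modules are finitely generated. Fix
$P\in\cX$, let $\cP$ consist of the direct summands of multiples of $P$, and assume
that $\cX\ot\cP\subset\cP$. Let $\cC$ be the category of finitely generated right
$\End(P)$-modules, and put $F=\Hom(P,-):\cX\to\cC$. By Yoneda's lemma,
\begin{equation}\label{yoneda}
\Hom(Q,X)=\Hom(FQ,FX),\qquad Q\in\cP,\ X\in\cX .
\end{equation}
The next statement is a form of Day convolution \cite{Day}. For other
constructions of the unit object see \cite{BEO,S}.

\begin{proposition}\label{formal}
The category $\cC$ has a braided monoidal structure with right exact tensor product
for which $F$ is a braided monoidal functor. It is symmetric if $\cX$ is.
\end{proposition}

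\begin{proof}
Extend the tensor product, associativity constraint and braiding from $\cP$ to
$\cC$ by right exactness. The pentagon, hexagon and (if applicable) symmetry
identities hold on $\cC$ because they hold on $\cP$.

Call a complex $Q_1\to Q_0\to X\to0$ with $Q_0,Q_1\in\cP$ a \emph{presentation} of
$X\in\cX$ if $\Hom(Q,-)$ makes it exact for every $Q\in\cP$. Presentations exist by
\eqref{yoneda}. Tensoring a presentation with any $Z\in\cX$ gives a presentation,
because $\Hom(Q,Z\ot-)=\Hom(Z^*\ot Q,-)$ and $Z^*\ot Q\in\cP$. Hence, if
$Q'_\bullet$ presents $X'$, then both $F(X\ot X')$ and $FX\ot FX'$ are the cokernel
of
\[
F(Q_1\ot Q'_0)\oplus F(Q_0\ot Q'_1)\longrightarrow F(Q_0\ot Q'_0).
\]
The resulting isomorphism $\theta:FX\ot FX'\to F(X\ot X')$ is characterized by
$\theta\circ(Fa\ot Fa')=F(a\ot a')$ for all morphisms $a:Q\to X$, $a':Q'\to X'$ with
$Q,Q'\in\cP$. So $\theta$ is natural and compatible with associativity and
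braiding.

Finally, $\theta$ shows that the right exact functors $F(\one)\ot-$ and
$-\ot F(\one)$ are isomorphic to the identity on $\cP$, hence on $\cC$, and that
$F(\one)\ot F(\one)\cong F(\one)$. So $F(\one)$ is a unit object (\cite{EGNO},
Definition 2.1.1).
\end{proof}

\subsection{Two standard lemmas}
The first lemma is needed only for the lift and for functors out of
$\Ver^+_{2^n}$.

\begin{lemma}\label{dual}
In an abelian braided monoidal category with right exact tensor product, let $Y$ be
the cokernel of a morphism $Q_1\to Q_0$ of rigid objects. If $Y\ot-$ is exact, then
$Y$ is rigid, with dual $\Ker(Q_0^*\to Q_1^*)$.
\end{lemma}

\begin{proof}
The internal Hom object $[Y,Z]$ exists and equals
$\Ker(Z\ot Q_0^*\to Z\ot Q_1^*)$. By exactness, the canonical map
$Y\ot[Y,\one]\to[Y,Y]$ is an isomorphism. This is the usual criterion for $Y$ to be
rigid with dual $[Y,\one]$.
\end{proof}

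Now let $E:\cC\to\cD$ be a tensor functor, with $\cC$ finite. The left exact functor
$\Hom(E(-),\one)$ is represented by an object $A\in\cC$ containing $\one$:
\begin{equation}\label{A}
\Hom(Y,A)=\Hom(EY,\one).
\end{equation}

\begin{lemma}\label{emb}
If $A=\one$, then $E$ is fully faithful. If $E$ is fully faithful, then it is an
embedding.
\end{lemma}

\begin{proof}
If $A=\one$, then $\Hom(EY,EZ)\cong\Hom(Z^*\ot Y,A)\cong\Hom(Y,Z)$, so the faithful
functor $E$ is full. For the second claim, replace $\cD$ by the image of $E$. A
projective object of $\cD$ is injective and is a subquotient of some $EY$, so it is
a direct summand of $EY$. Hence every object of $\cD$ is the cokernel of a morphism
$EY_1\to EY_0$. Since $E$ is full and exact, it is essentially surjective.
\end{proof}

\section{Properties of tilting modules for $SL_2(\kk)$}\label{s3}

\subsection{Standard facts}
Let $\Rep G$ be the category of finite dimensional rational $G$-modules, and let
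$V$ be the tautological one. The costandard, Weyl, simple and indecomposable
tilting modules of highest weight $i$ are $\nabla_i=\mathrm{Sym}^iV$,
$\Delta_i=\nabla_i^*$, $L_i$ and $T_i$. We write $\cT$ for the category of tilting
modules, $\St_m=T_{p^m-1}=L_{p^m-1}=\nabla_{p^m-1}$ for the Steinberg modules,
$G_m$ for the Frobenius kernels, and $M^{(m)}$ for Frobenius twists. Characters lie
in $\ZZ[x]$, where $x=t+t^{-1}$, and
$\ch\nabla_{a-1}=[a]:=(t^a-t^{-a})/(t-t^{-1})$.

\begin{proposition}[\cite{Ja}, II.3.17, II.4.13, II.6.17, II.7.9, II.10.5, Chapter E]
\label{facts}\leavevmode
\begin{enumerate}
\item[(i)] $\cT$ is closed under tensor products and summands, and $T_i$, $L_i$ are
self-dual. We have $\Ext^1(\Delta_i,\nabla_j)=0$, so extensions of tilting modules
split. For $T,T'\in\cT$, the Weyl multiplicities are
$(T:\Delta_j)=\dim\Hom(T,\nabla_j)$, and
$\dim\Hom(T,T')=\sum_j(T:\Delta_j)(T':\Delta_j)$.
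\item[(ii)] For $0\le a\le p-1$ and $b\ge0$ we have $L_a=T_a=\nabla_a$ and
\[
L_{a+pb}=L_a\ot L_b^{(1)},\qquad T_{p-1+a+pb}=T_{p-1+a}\ot T_b^{(1)} .
\]
If $a>0$, then $T_{p-1+a}$ has character $[p](t^a+t^{-a})$ and is uniserial with
factors $L_{p-1-a}$, $L_{p-1+a}$, $L_{p-1-a}$.
\item[(iii)] $T_i$ is projective over $G_m$ if and only if $i\ge p^m-1$.
\item[(iv)] $\Rep G=\cM_0\oplus\cdots\oplus\cM_{p-1}$. Here $\cM_0$ contains the
$L_i$ and $T_i$ with $p\mid i+1$, and $\cM_a$, for $a>0$, those with
$i+1\equiv\pm a\pmod{2p}$. The functor $M\mapsto\St_1\ot M^{(1)}$ is an equivalence
$\Rep G\to\cM_0$. For $a,a'>0$, translation gives an equivalence
$\cM_a\to\cM_{a'}$ sending $L_i$ to $L_{i'}$ with
$\lfloor i'/p\rfloor=\lfloor i/p\rfloor$.
\end{enumerate}
\end{proposition}

Let $\cI_m\subset\cT$ consist of the direct sums of the $T_i$ with $i\ge p^m-1$. By
(iii) it is an ideal. It is generated by $\St_m$, because $T_{p^m-1+j}$ is a summand
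of $\St_m\ot T_j$.

Let $a=\sum_{l=0}^{n-1}a_lp^l$ be an integer with exactly $n$ digits in base $p$.
Iterating (ii) gives the formula (cf.\ \cite{TW})
\begin{equation}\label{char}
\ch T_{a-1}=[a_{n-1}p^{n-1}]\prod_{l<n-1,\ a_l\ne0}(t^{a_lp^l}+t^{-a_lp^l})
=\sum_\alpha\Bigl[\sum_l\alpha_lp^l\Bigr],
\end{equation}
where $\alpha$ runs over the integer vectors with $|\alpha_l|=a_l$ and
$\alpha_{n-1}>0$.

\subsection{Modules with small weights}
From now on we fix $n\ge1$ and write
\[
N=p^n,\qquad r=(p-1)p^{n-1},\qquad S=\St_{n-1},\qquad q=e^{\pi\sqrt{-1}/N}.
\]
Let $\cA\subset\Rep G$ be the Serre subcategory of modules with all weights at most
$N-2$. Following \cite{N}, let $\cE=\cE_n$ be the full subcategory of modules $M$
such that $M\ot S$ is tilting. It contains $\cT$. For $M\in\cE$, the module
$M\ot Q$ is tilting whenever $Q\in\cI_{n-1}$. So Proposition \ref{facts}(iii) gives
\begin{equation}\label{ideal}
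\cE\ot\cI_{n-1}\subset\cI_{n-1},\qquad\cE\ot\cI_n\subset\cI_n .
\end{equation}
In particular $\cE$ is closed under tensor products, as well as under duals.

Part (i) of the next lemma is \cite{BEO}, Lemma 3.3, with the same proof. Part (ii)
is proved in \cite{BEO} for tilting modules, in a different way.

\begin{lemma}\label{small}
(i) A module with all weights at most $N-1$ lies in $\cE$. Thus $\cA\subset\cE$.

(ii) A morphism in $\cA$ which factors through an object of $\cI_n$ is zero.
\end{lemma}

\begin{proof}
(i) Extensions of tilting modules split, so it suffices to treat $L_i$ for
$i\le N-1$. For $n=1$ it is tilting. For $n\ge2$ write $i=a+pb$ with $0\le a<p$.
Then
\[
L_i\ot\St_{n-1}=L_a\ot\St_1\ot(L_b\ot\St_{n-2})^{(1)},
\]
which is tilting by induction and Proposition \ref{facts}(ii).

(ii) A composite $M\to Q\to M'$ with $Q\in\cI_n$ corresponds to a composite
$\kk\to Q\ot M^*\to M'\ot M^*$. The middle module is projective over $G_n$. So it is
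free over the local algebra spanned by the divided powers $e^{(j)}$, $0\le j<N$, of
the raising operator. The socle of this algebra is $\kk e^{(N-1)}$. Hence the image
of $1\in\kk$ in $Q\ot M^*$ is $e^{(N-1)}w$ for a vector $w$ of weight $-(2N-2)$.
This weight does not occur in $M'\ot M^*$, so $w$ maps to zero.
\end{proof}

\section{The Verlinde categories $\Ver_{p^n}$}\label{s4}

\subsection{The construction}
Let $\cX$ be the quotient of $\cE$ by the morphisms factoring through $\cI_n$. By
\eqref{ideal} it is a rigid symmetric monoidal category, and the object
$P=\bigoplus_{i=p^{n-1}-1}^{N-2}T_i$ satisfies the assumption of Proposition
\ref{formal}. By Lemma \ref{small}(ii), $\End_\cX(P)=\End_G(P)$.

\begin{definition}
$\Ver_N$ is the category of finite dimensional right $\End_G(P)$-modules, with the
symmetric monoidal structure of Proposition \ref{formal}. We write $F=F_n$ for the
symmetric monoidal functor $\cE\to\cX\to\Ver_N$.
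\end{definition}

This is the category of \cite{BEO}, where the tensor product is also the right
exact extension of the one on summands of $P$. The summands of $P$ with even weights
have no morphisms to or from those with odd weights. So $\Ver_N$ is
$\ZZ/2$-graded, and for $N>2$ we let $\Ver_N^+$ be its even part.

\begin{theorem}\label{exist}
(i) The restriction of $F$ to $\cA$ is exact and essentially surjective. For
$M\in\cA$, every subobject of $FM$ is $FM'$ for a submodule $M'\subset M$.

(ii) The objects $\mathbb L_i:=FL_i$, $0\le i<r$, are the distinct simple objects of
$\Ver_N$. For $r\le i\le N-2$ we have $FL_i=0$.

(iii) $\Ver_N$ is a finite symmetric tensor category, and $\Ver_N^+$ is a tensor
subcategory.
\end{theorem}

\begin{proof}
(i) On $\cA$ we have $F=\Hom_G(P,-)$, by Lemma \ref{small}(ii). For $M\in\cA$ the
module $P^*\ot M$ is tilting, by Lemma \ref{small}(i) and \eqref{ideal}. Hence
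$\Ext^1_G(P,M)=\Ext^1_G(\kk,P^*\ot M)=0$. So $P$ is projective in $\cA$, and
$F|_\cA$ is exact. Every object of $\Ver_N$ is the cokernel of a map
$FQ_1\to FQ_0$, and every subobject of $FM$ is the image of a map $FQ_0\to FM$,
where the $Q_j$ are multiples of $P$. By \eqref{yoneda} these maps come from $\cA$,
and we may take the cokernel or image there.

(ii) The $r$ indecomposable summands of $P$ are the projective covers in $\cA$ of
$r$ distinct simple modules. The functor $F$ sends these to the distinct simple
$\End_G(P)$-modules and kills the other simple modules of $\cA$. It therefore
suffices to show that $FL_i\ne0$ for $i<r$. In this case $L_i\ot S$ lies in
$\cI_{n-1}$ and has highest weight at most $N-2$. So it is a nonzero sum of summands
of $P$, and $FL_i\ot FS\ne0$.

(iii) The unit $\mathbb L_0$ is simple. Every object is the image of a rigid object
under the monoidal functor $F$, so it is rigid.
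\end{proof}

\begin{corollary}\label{tpt}
Theorem \ref{main}(8) holds with $\mathbb T_j^{[l]}=F(L_j^{(n-l)})$.
\end{corollary}

\begin{proof}
Apply $F$ to $L_i=L_{i_1}^{(n-1)}\ot\cdots\ot L_{i_n}$. The condition $i<r$ means
that $i_1\ne p-1$.
\end{proof}

\subsection{The universal property}
We need the abelian envelope property of \cite{BEO,C,N} only in the following form.

\begin{proposition}\label{univ}
Let $\cD$ be a symmetric tensor category, and let $E_0$ be a symmetric monoidal
functor from $\cT$ or from $\cE$ to $\cD$, with $E_0(\St_n)=0$ and $E_0(S)\ne0$. Then
$E_0\cong E\circ F$ for a symmetric tensor functor $E:\Ver_N\to\cD$.
\end{proposition}

\begin{proof}
As $E_0$ kills $\cI_n$, it defines a functor on the projective objects of $\Ver_N$.
Let $E$ be its right exact extension. The isomorphisms $EY\ot EZ\cong E(Y\ot Z)$
extend from projective objects to all objects, compatibly with associativity and
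braiding. Tensoring with the projective object $FS$ splits every short exact
sequence. So $E_0(S)\ot E(-)\cong E(FS\ot-)$ is exact, and hence $E$ is exact.

Let $X$ be an object of the source of $E_0$, with presentation $Q_1\to Q_0\to X\to0$
in $\cX$. After tensoring with $S$ it is an exact sequence of projective objects, so
it splits. Therefore $E_0Q_1\to E_0Q_0\to E_0X\to0$ becomes exact after tensoring
with $E_0(S)$, and so it is exact. This identifies $E_0X$ with $EFX$, naturally in
$X$ and compatibly with tensor products. In particular $E(\one)\cong\one$.
\end{proof}

\begin{corollary}\label{verp}
Theorem \ref{main}(1) holds.
\end{corollary}

\begin{proof}
For $n=1$ the unit $FS$ is projective, so $\Ver_p$ is semisimple. Restrict tilting
modules to a subgroup $\ZZ/p\subset G$ and pass to the semisimplification of
$\Rep_\kk(\ZZ/p)$. For $i\le p-1$ the module $T_i=\mathrm{Sym}^iV$ restricts to the
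Jordan block of size $i+1$, so this functor kills $\St_1$. The tensor functor given
by Proposition \ref{univ} is bijective on simple objects, hence an equivalence.

For $n\ge2$ the dimension of each summand of $P$ is divisible by $p$, by
\eqref{char}. So projective objects have categorical dimension $0$, and $\one$ is
not projective.
\end{proof}

\subsection{The Grothendieck ring and the Frobenius--Perron dimension}
Put $f=\ch L_r=[N]/[N/p]$. This is a monic polynomial of degree $r$ in $x$, equal to
$t^{-r}\Phi_N(t^2)$, where $\Phi_N$ is the cyclotomic polynomial. We write $[a]_q$
for the value of $[a]$ at $t=q$.

\begin{proposition}\label{gr}
(i) $\Gr(\Ver_N)=\ZZ[x]/(f)$. If $M$ lies in $\cT$ or in $\cA$, then the class of
$FM$ is $\ch M$, and $\FPdim(FM)$ is the value of $\ch M$ at $t=q$.

(ii) $\FPdim$ defines isomorphisms $\Gr(\Ver_N^+)\cong\ZZ[2\cos(2\pi/N)]$ for
$N>2$, and $\Gr(\Ver_N)\cong\ZZ[2\cos(\pi/N)]$ for $p=2$.

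(iii) $\FPdim(\Ver_N)=N/(2\sin^2(\pi/N))$.
\end{proposition}

\begin{proof}
(i) The split Grothendieck ring of $\cT$ is $\ZZ[x]$, so $F$ defines a ring
homomorphism $\rho:\ZZ[x]\to\Gr(\Ver_N)$. For $M\in\cA$ the class of $FM$ is
$\rho(\ch M)$, since $F|_\cA$ is exact and tilting modules span $\Gr(\cA)$. By
Theorem \ref{exist}(ii), $\rho$ is bijective on polynomials of degree less than $r$.
It kills $f$, because $L_r=\St_n$ if $n=1$, while $L_r\in\cA$ and $FL_r=0$ if
$n\ge2$. Finally, $\FPdim(FV)$ is the largest root of $f$, which is $q+q^{-1}$.

(ii) For $N>2$, $f$ is a polynomial in $y=x^2-2=t^2+t^{-2}$, namely the minimal
polynomial of $2\cos(2\pi/N)$. The even part of $\ZZ[x]/(f)$ is $\ZZ[y]/(f)$. For
$p=2$ we have $f=t^{N/2}+t^{-N/2}$, the minimal polynomial of $2\cos(\pi/N)$ in the
variable $x$.

(iii) Let $FT$ be the projective cover of $\mathbb L_i$, where $T$ is a summand of
$P$. For $j\le N-2$ we have
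$(T:\Delta_j)=\dim\Hom(T,\nabla_j)=[F\nabla_j:\mathbb L_i]$. Hence
\[
\FPdim(\Ver_N)=\sum_i\FPdim(\mathbb L_i)\sum_{j=0}^{N-2}[F\nabla_j:\mathbb L_i]\,[j+1]_q
=\sum_{j=0}^{N-2}[j+1]_q^2=\frac{N}{2\sin^2(\pi/N)}.\qedhere
\]
\end{proof}

The ring $\ZZ[2\cos(2\pi/N)]$ is the full ring of integers of its fraction field
(\cite{W}, Proposition 2.16).

\begin{corollary}\label{super}
For odd $p$ we have $\Ver_N\simeq\Ver_N^+\boxtimes\sVec$, and hence
$\Gr(\Ver_N)=\Gr(\Ver_N^+)[\ZZ/2]$.
\end{corollary}

\begin{proof}
The object $g=F(L_{p-2}^{(n-1)})$ lies in the odd part, is self-dual, and has
$\FPdim(g)=\sin(\pi(p-1)/p)/\sin(\pi/p)=1$. So $g\ot g\cong\one$. Its categorical
dimension is $p-1=-1$, so the braiding of $g\ot g$ is $-1$ and $g$ generates
$\sVec$. Tensoring with $g$ identifies the even and odd parts of $\Ver_N$.
\end{proof}

\subsection{The lift to characteristic zero}
Let $W(\kk)$ be the ring of Witt vectors. Choose a root of unity $v$ of $p$-power
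order such that $v^4$ has order $N$. Then $R=W(\kk)[v]$ is a complete discrete
valuation ring with residue field $\kk$, in which $v$ reduces to $1$. Let $K$ be its
fraction field.

As in \cite{BEO}, we deform $\cT$ to the Karoubian Temperley--Lieb category $\cT_R$
over $R$, with loop value $-v^2-v^{-2}$ and the Kauffman braiding. We recall its
standard properties (see \cite{O,STWZ} and \cite{BK}, Section 3.3). It is rigid, its
morphism modules are free of finite rank, and its reduction is $\cT$. Idempotents
lift, so every $T\in\cT$ has a lift $\widetilde T\in\cT_R$, unique up to
isomorphism. Over $K$, the object $\widetilde T$ becomes a tilting module for quantum
$SL_2$ at $v^2$, with the same character as $T$. The quantum tilting modules with
weights at most $N-2$ form a semisimple category, which maps equivalently onto the
semisimplification $\Ver_N(K)$. The quantum tilting module with character $[N]$
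maps to zero.

\begin{proposition}\label{lift}
There is an $R$-algebra $B$, free of finite rank, and a braided monoidal structure
with right exact tensor product on the category of finitely generated $B$-modules,
with the following properties. Its base changes to $\kk$ and $K$ are the braided
categories $\Ver_N$ and $\Ver_N(K)$. The modules which are free over $R$ form a rigid
monoidal subcategory.
\end{proposition}

\begin{proof}
Let $\cX_R$ be the quotient of $\cT_R$ by the ideal generated by
$\widetilde{\St}_n$. The functor $\cT_R\to\Ver_N(K)$ factors through $\cX_R$, and it
is faithful on objects with weights at most $N-2$. So morphisms between such objects
are the same in $\cX_R$ as in $\cT_R$. In particular $B=\End_{\cX_R}(\widetilde P)$
and $\Hom_{\cX_R}(\widetilde P,\one)$ are free over $R$.

Apply Proposition \ref{formal} to $\cX_R$ and $\widetilde P$. We have
$B\ot_R\kk=\End_G(P)$, and $B\ot_RK$ is the endomorphism algebra of $\widetilde P$ in
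$\Ver_N(K)$. The summands of this object span a nonzero ideal in a semisimple tensor
category, so they include all simple objects. This identifies the two base changes.
The identifications are braided on projective objects, hence everywhere.

Projective $B$-modules are rigid, as they come from $\cX_R$. Let $Q$ be the one
corresponding to $\widetilde S$. The functor $Q\ot-$ is exact, and by Nakayama's
lemma it kills no nonzero module. Let $Y$ be a module which is free over $R$. Then
$Q\ot Y$ is torsion free and its reduction is projective, so it is projective and
hence rigid. Thus $Q\ot Y\ot-$ is exact, and so $Y\ot-$ is exact. It follows that
$Y\ot-$ preserves torsion free modules, and by Lemma \ref{dual} that $Y$ has a
torsion free dual.
\end{proof}

\subsection{The inclusion $\Ver_{p^{n-1}}\subset\Ver_{p^n}$}
Let $n\ge2$. As in \cite{N}, the inclusion comes from the Frobenius twist.

\begin{theorem}\label{incl}
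There is a symmetric tensor embedding $H:\Ver_{p^{n-1}}\to\Ver_{p^n}$ with
$HF_{n-1}(M)\cong F_n(M^{(1)})$ for $M\in\cE_{n-1}$. It sends $\mathbb L_i$ to
$\mathbb L_{pi}$, so it maps even objects to even objects. The functor
$\Sigma=F_n(\St_1)\ot H(-)$ is an equivalence onto the direct summand of $\Ver_{p^n}$
whose indecomposable projectives are the $F_nT_i$ with $p\mid i+1$.
\end{theorem}

\begin{proof}
We have $M^{(1)}\ot\St_{m+1}=\St_1\ot(M\ot\St_m)^{(1)}$ for all $m\ge0$. So the
Frobenius twist maps $\cE_{n-1}$ to $\cE_n$. Taking $M=\kk$, we see that
$F_n(\St_1)\ne0$ and that $M\mapsto F_n(M^{(1)})$ kills $\St_{n-1}$ but not
$\St_{n-2}$. Proposition \ref{univ} now gives the tensor functor $H$.

The exact functor $\Sigma$ sends $F_{n-1}T_b$ to $F_nT_{p-1+pb}$. By Proposition
\ref{facts}(iv), it is an equivalence between the projective objects of
$\Ver_{p^{n-1}}$ and those of the indicated summand. So it is an equivalence onto
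that summand. As $F_n(\St_1)\ot-$ is faithful, $H$ is fully faithful, and Lemma
\ref{emb} applies.
\end{proof}

\subsection{$\Ver_{p^{n-1}}$ is a Serre subcategory of $\Ver_{p^n}$}
Theorem \ref{main}(12) follows by iterating the next statement.

\begin{proposition}\label{serre}
If $p$ is odd, the image of $H$ is closed under extensions.
\end{proposition}

\begin{proof}
Put $W=FT_{2p-2}$. Since $2p-2<r$, Theorem \ref{exist} shows that $W$ is uniserial
with factors $\one,\mathbb L_{2p-2},\one$. The socle $\mathbb L_{2p-2}$ of $W/\one$
is not in the image of $H$, as $p\nmid2p-2$. Hence
\begin{equation}\label{nosoc}
\Hom(HY,W/\one)=0\quad\text{for all }Y\in\Ver_{p^{n-1}}.
\end{equation}

Given $0\to HY'\to Z\to HY''\to0$, embed $Y'$ in a projective object $Q$ of
$\Ver_{p^{n-1}}$. Since $T_{2p-2}\ot T_b^{(1)}=T_{2p-2+pb}$, the object $W\ot HQ$ is
projective, hence injective. So the inclusion $HY'\subset HQ\subset W\ot HQ$ extends
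to a map $\phi:Z\to W\ot HQ$. The induced map $HY''\to(W/\one)\ot HQ$ is zero, by
\eqref{nosoc} with $Y=Y''\ot Q^*$. Thus $\phi$ lands in $HQ$, and $Z$ is a subobject
of $HQ\oplus HY''$.
\end{proof}

\subsection{The blocks of $\Ver_{p^n}$}
The semisimple category $\Ver_p$ has $p-1$ blocks, to which we assign level $0$. For
$n\ge2$, Proposition \ref{facts}(iv) and Theorem \ref{incl} give
\begin{equation}\label{decomp}
\Ver_{p^n}=\Sigma(\Ver_{p^{n-1}})\oplus\bigoplus_{a=1}^{p-1}F(\cA\cap\cM_a).
\end{equation}

\begin{proposition}\label{blocks}
The categories $F(\cA\cap\cM_a)$, $1\le a\le p-1$, are mutually equivalent blocks of
size $(p-1)p^{n-2}$.
\end{proposition}

\begin{proof}
The category $\cM_a$ has one simple module $L_i$ for each value of
$\lfloor i/p\rfloor$. It lies in $\cA$ when $\lfloor i/p\rfloor<N/p$, and then it is
the head of a summand of $P$ when $\lfloor i/p\rfloor<r/p$. Translation preserves
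both conditions. So it identifies the categories $\cA\cap\cM_a$ together with the
summands of $P$ which they contain. This gives the equivalences and the size.

These summands are modules $T_{jp+c-1}$ with $0<c<p$, one for each
$p^{n-2}\le j<p^{n-1}$. The Weyl module $\Delta_{jp-c-1}$ occurs in $T_{jp+c-1}$, by
\eqref{char}. So $\Hom(T_{jp+c-1},T_{jp-c-1})\ne0$, which links the summands for $j$
and $j-1$.
\end{proof}

We assign level $n-1$ to these blocks, and let $\Sigma$ preserve levels. By
induction on $n$, this proves Theorem \ref{main}(9) except for the following point.

\begin{proposition}\label{brauer}
A block of level $1$ is equivalent to the non-semisimple block of
$\kk\mathfrak S_p$.
\end{proposition}

\begin{proof}
Take $n=2$, so that $\ch T_{jp+c-1}=[jp+c]+[jp-c]$. Then the block has
indecomposable projectives $Q_1,\dots,Q_{p-1}$ with $\dim\Hom(Q_i,Q_j)$ equal to $2$
for $i=j$, to $1$ for $|i-j|=1$, and to $0$ otherwise. Each $Q_j$ is injective, and
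its socle is isomorphic to its head by self-duality. The block of
$\kk\mathfrak S_p$, whose Brauer tree is a line with $p-1$ edges and no exceptional
vertex, has the same properties. We check that they determine
$\End(\bigoplus Q_j)$.

Let $\epsilon_j\in\End(Q_j)$ map the head onto the socle, and let
$\alpha_j:Q_j\to Q_{j+1}$ and $\beta_j:Q_{j+1}\to Q_j$ be nonzero. These form a basis
of the radical. The image of a nonzero map into $Q_j$ contains the socle, so
$\epsilon_j$ factors through any such map. Rescaling successively, we may therefore
assume that $\beta_j\alpha_j=\epsilon_j$ and $\alpha_j\beta_j=\epsilon_{j+1}$. All
other products of two of these basis elements vanish, since $\epsilon_j$ annihilates
the radical on both sides and $\Hom(Q_j,Q_{j\pm2})=0$.
\end{proof}

\subsection{The stable Grothendieck ring and the Cartan matrix}
The Grothendieck ring of the stable category is, by definition, the quotient of the
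Grothendieck ring by the ideal spanned by projective objects. As a group it is the
cokernel of the Cartan matrix. The computation below, and the deduction of the
determinant from it, are close to those in \cite{BEO}.

\begin{proposition}\label{stable}
The stable Grothendieck ring of $\Ver_N$ is $\FF_p[x]/([N/p])$, and Theorem
\ref{main}(10) holds.
\end{proposition}

\begin{proof}
By \eqref{char}, the ideal of projectives is generated by $\ch S=[N/p]$. In
$\ZZ[t^{\pm1}]$, modulo $[N/p]$, we have $t^{2N/p}=1$ and hence $f=pt^{r}$. So
$(f,[N/p])=(p,[N/p])$ in $\ZZ[t^{\pm1}]$. The same holds in $\ZZ[x]$, over which
$\ZZ[t^{\pm1}]$ is free.

Modulo $p$ we have $[N/p]=(t-t^{-1})^{N/p-1}$. Put $z=(t-t^{-1})^2=x^2-4$. For odd
$p$ the even part of the quotient is $\FF_p[z]/z^{(N/p-1)/2}$. For $p=2$ the quotient
is $\FF_2[x]/x^{N/2-1}$, with even part $\FF_2[z]/z^{N/4}$.
\end{proof}

\begin{proposition}\label{cartan}
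Theorem \ref{main}(11) holds.
\end{proposition}

\begin{proof}
Let $D_l$ be the Cartan determinant of a block of level $l$. It is nonnegative,
because Cartan matrices are Gram matrices by Proposition \ref{facts}(i). By
Proposition \ref{stable}, the Cartan determinant of $\Ver_{p^n}$ is $p^{p^{n-1}-1}$.
Now \eqref{decomp} gives $D_{n-1}^{p-1}=p^{p^{n-1}-p^{n-2}}$, so
$D_{n-1}=p^{p^{n-2}}$.

The Cartan numbers are $\dim\Hom(T_{a-1},T_{b-1})$, where $a$ and $b$ have $n$
digits $a_l$, $b_l$. By \eqref{char}, twice this dimension is the number of integer
solutions of
\[
\sum_l(\alpha_l-\beta_l)p^l=0,\qquad|\alpha_l|=a_l,\quad|\beta_l|=b_l .
\]
Introduce the carries $c_l=p^{-l}\sum_{j<l}(\alpha_j-\beta_j)p^j$, which lie in
$\{-1,0,1\}$. The equation is equivalent to the system
\begin{equation}\label{carry}
c_l+\alpha_l-\beta_l=pc_{l+1}\quad(0\le l<n),\qquad c_0=c_n=0 .
\end{equation}
Reducing modulo $2$ and descending from $c_n=0$, we see that $a$ and $b$ determine
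every $|c_l|$. So only signs are unknown.

Each equation in \eqref{carry} has at most one solution up to changing all its
signs at once. Indeed, if it has at most three nonzero terms, the largest must
balance the others. If it has four, then $\alpha_l$ and $-\beta_l$ must have the sign
of $c_{l+1}$, and this determines $c_l$. Consequently, if \eqref{carry} has a
solution, the others arise from it by exactly those sign changes which affect all or
none of the nonzero unknowns in each equation. These sign changes form a $2$-group.
\end{proof}

\subsection{Incompressibility}
Let $u_1,u_2$ be a basis of $V$, and let $\omega:\kk\to V\ot V$ be the invariant
$u_1\ot u_2-u_2\ot u_1$. Let $\mu$ be the multiplication of $\mathrm{Sym}\,V$, and
put $\partial=(1\ot\mu)(\omega\ot1)$. The graded pieces of the Koszul complex are the
exact sequences
\begin{equation}\label{koszul}
0\to\nabla_{j-1}\xrightarrow{\ \partial\ }V\ot\nabla_j
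\xrightarrow{\ \mu\ }\nabla_{j+1}\to0 .
\end{equation}
For $1\le j\le N-2$ they stay exact under $F$. Indeed, for $j<N-2$ they lie in $\cA$,
and for $j=N-2$ the sequence splits because $\nabla_{N-1}=\St_n=\Delta_{N-1}$. Note
that $F\nabla_{N-1}=0$.

This complex was studied in $\Ver_{p^n}$ in \cite{BE2}, and in the setting of
preprojective algebras in \cite{MOV}. We apply it to a submodule of the symmetric
algebra. Comparing Galois conjugates, as at the end of the next proof, is a device
also used in \cite{BEO}.

\begin{lemma}\label{key}
Let $E:\Ver_N\to\cD$ be any tensor functor, and suppose that
$\Hom(\one,EF\nabla_m)\ne0$ for some $0<m\le N-2$. Then $m\equiv N\pmod2$. If $p=2$,
then also $m\ge N/2$.
\end{lemma}

\begin{proof}
We may assume that $\cD$ is finite. Put $X=EFV$. Define subobjects
$M_j\subset EF\nabla_j$ for $m-1\le j\le N-1$ as follows: $M_{m-1}=0$, $M_m$ is a copy
of $\one$, and $M_{j+1}=\mu(X\ot M_j)$ for $j\ge m$. Then $M_{N-1}=0$, and the formula
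for $\partial$ shows that $\partial(M_{j-1})\subset X\ot M_j$. So for
$m\le j\le N-2$ we obtain from \eqref{koszul} a complex
\[
0\to M_{j-1}\to X\ot M_j\to M_{j+1}\to0 ,
\]
which is exact except possibly in the middle. Let $h_j$ be the Frobenius--Perron
dimension of its homology, and let $d_j=\FPdim(M_j)$. Then
\[
h_j=(q+q^{-1})d_j-d_{j-1}-d_{j+1},\qquad\text{and}\qquad h_j=0\ \text{ or }\ h_j\ge1 .
\]
The injections $M_{j-1}\to X\ot M_j$ show that $M_{N-2}\ne0$. Since
$\FPdim(EF\nabla_{N-2})=[N-1]_q=1$, we get $d_{N-2}=1$. Also $d_m=1$. Hence the
following sum telescopes:
\[
\sum_{j=m}^{N-2}h_jq^j=d_mq^{m-1}+d_{N-2}q^{N-1}=q^{m-1}+q^{N-1}.
\]
Put $s=(N-m)/2$ and $c=m-1+s$. Dividing by $e^{\pi\sqrt{-1}\,c/N}$ gives
\begin{equation}\label{trig}
\sum_{j=m}^{N-2}h_j\,e^{\pi\sqrt{-1}\,(j-c)/N}=2\cos(\pi s/N).
\end{equation}
Here $|j-c|<s<N/2$. So every nonzero term on the left has real part greater than
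$\cos(\pi s/N)>0$, and therefore there is exactly one such term. It is real, so its
index is $j=c$. Thus $s$ is an integer, which is the first claim, and
$h_c=2\cos(\pi s/N)$.

Let $p=2$, and let $s'$ be the largest power of $2$ dividing $s$. Then
$2\cos(\pi s'/N)$ is a Galois conjugate of the Frobenius--Perron dimension $h_c$, so
it is at most $h_c$. Hence $s=s'$. As $s<N/2$, we get $s\le N/4$, that is,
$m\ge N/2$.
\end{proof}

\begin{theorem}\label{incomp}
(i) Every tensor functor out of $\Ver_N^+$ for odd $p$, or out of $\Ver_N$ for $p=2$,
is an embedding.

(ii) Every symmetric tensor functor out of $\Ver_N$ or $\Ver_N^+$ is an embedding.
\end{theorem}

\begin{proof}
Call the functor $E$, assume that its target $\cD$ is its image, and define $A$ by
\eqref{A}. Whenever $F\Delta_m$ lies in the source of $E$, duality gives
\begin{equation}\label{DA}
\Hom(F\Delta_m,A)=\Hom(\one,EF\nabla_m).
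\end{equation}

\smallskip\noindent\textbf{Part (i) for odd $p$.}
Extend $E$ to $\Ver_N=\Ver_N^+\boxtimes\sVec$ using the forgetful tensor functor from
$\sVec$ to vector spaces. By Lemma \ref{key}, \eqref{DA} vanishes for even $m$ with
$0<m\le N-2$. It is one-dimensional for $m=0$. Let $T$ be a summand of $P$ with even
weights. Its Weyl filtration gives
\[
\dim\Hom(FT,A)\le(T:\Delta_0)=\dim\Hom(FT,\one).
\]
This holds for all indecomposable projectives $FT$ of $\Ver_N^+$. So $A=\one$, and
Lemma \ref{emb} applies.

\smallskip\noindent\textbf{Part (i) for $p=2$.}
The category $\Ver_2$ is that of vector spaces, so let $n\ge2$. By Lemma \ref{key},
\begin{equation}\label{van}
\Hom(F\Delta_m,A)=0\qquad\text{for }0<m<N/2=r .
\end{equation}
Every simple object other than $\one$ is a quotient of one of these $F\Delta_m$, and
$\Hom(\one,A)=\kk$. So $A$ has socle $\one$.

Put $U=F(V^{(n-2)})$ and $J=U\ot U=F(T_2^{(n-2)})$. Since $FL_{N/2}=0$, the object $J$
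is an extension of $\one$ by $\one$. Put $T=T_{N/2-2}$. Proposition \ref{facts}(ii)
gives
\[
T=T_2\ot\cdots\ot T_2^{(n-3)},\qquad T_{N-2}=T\ot T_2^{(n-2)} .
\]
So the indecomposable injective object $I=FT_{N-2}=FT\ot J$ contains $J$ and fits in
an exact sequence
\[
0\to FT\to I\to FT\to0 .
\]
Thus $I$ and $FT$ have socle $\one$, and we may assume that $A\subset I$.

A subobject of $FT$ properly containing $\one$ is $FM$ for a submodule $M\subset T$.
The highest weight $m$ of $M$ is positive, since a module with all weights zero is
trivial, and $m<N/2$. A highest weight vector gives a nonzero map $F\Delta_m\to FM$.
So $FM$ has the composition factor $\mathbb L_m\ne\one$, and by \eqref{van} it is not
contained in $A$. We conclude that
\[
\Hom(\one,FT/\one)=0,\qquad A\cap FT=\one .
\]
By the first equality $\dim\Hom(\one,I/\one)\le1$, so $J/\one$ is the only copy of
$\one$ in $I/\one$. By the second, $A/\one$ embeds in $FT$. If $A\ne\one$, then
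$A/\one$ therefore contains $\one$, and so $A\supset J$. This gives
\[
\dim\End(EU)=\dim\Hom(J,A)\ge\dim\End(J)\ge2 .
\]
But $EU$ is simple, because $\FPdim(EU)=\sqrt2<2$. Hence $A=\one$.

\smallskip\noindent\textbf{Part (ii) for $\Ver_N$, with $p$ odd.}
By (i), $E$ is an embedding on $\Ver_N^+$. It remains to show that
$\Hom(Eg,EY)=0$ for $Y\in\Ver_N^+$, where $g$ is as in Corollary \ref{super}. If not,
the invertible object $Eg$ is a subobject of $EY$, so $Eg\cong EL$ for an invertible
$L\in\Ver_N^+$. As $\FPdim$ is injective on $\Gr(\Ver_N^+)$, we have $L=\one$. This
is impossible, since the braiding of $Eg\ot Eg$ is $-1$.

\smallskip\noindent\textbf{Part (ii) for $\Ver_N^+$, with $p=2$.}
This is an instance of a general principle from \cite{CEO}, and we give the
argument. A symmetric tensor functor from a finite symmetric tensor category onto its
image is the free module functor for the commutative algebra $A$ (\cite{BN};
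\cite{CEO}, Section 6.3). So $\cD$ is the even part of the symmetric monoidal
category $\cD'$ of $A$-modules in $\Ver_N$. The exact faithful functor $FV\ot-$ on
$\cD'$ changes parity and commutes with $\ot_A$ in each variable. Since $\ot_A$ is
exact on $\cD$, it is exact on $\cD'$. Free modules are rigid, so $\cD'$ is a tensor
category by Lemma \ref{dual}. The free module functor $\Ver_N\to\cD'$ extends $E$,
and it is an embedding by (i).
\end{proof}

A tensor subcategory of a finite tensor category has no larger Frobenius--Perron
dimension (\cite{EGNO}, Section 6.3), so this proves Theorem \ref{main}(6).

\begin{corollary}\label{chartwo}
Theorem \ref{main}(3) holds.
\end{corollary}

\begin{proof}
By \cite{BE1}, Theorem 2.1 and Section 3, the symmetric tensor category
$\cC_{2n-2}$ contains $\cT/\cI_n$ as a generating full symmetric monoidal
subcategory. For $n\ge2$ it is $\ZZ/2$-graded with even part $\cC_{2n-3}$, and $V$ is
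odd. Proposition \ref{univ} gives a symmetric tensor functor
$\Ver_{2^n}\to\cC_{2n-2}$, which is an embedding by Theorem \ref{incomp}. Its image
contains $\cT/\cI_n$, so it is an equivalence. It preserves the parity of $V$, hence
the grading.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Examples}\label{s5}

\begin{example}\label{ver4}
Let $N=4$. Then $P=V\oplus T_2$, and $F$ kills the middle factor of the uniserial
module $T_2$. So $FV$ is simple and projective, while $FV\ot FV$ is a nonsplit
extension of $\one$ by $\one$. The blocks of levels $0$ and $1$ both have size $1$,
but only the first is semisimple. Also $\Ver_2$ is not a Serre subcategory of
$\Ver_4$.
\end{example}

\begin{example}
The bound in Lemma \ref{key} is attained. Let $N=8$, and let $E$ be the identity. The
submodule $\nabla_2^{(1)}\subset\nabla_4$ has factors $L_4$ and $L_0$, so $F$ sends it
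to a copy of $\one$ in $F\nabla_4$. With $m=4$ we find $M_4=\one$, $M_5=FV$ and
$M_6=\one$. The only homology is $\mathbb L_2$, in degree $5$, and \eqref{trig} reads
$h_5=\sqrt2=2\cos(2\pi/8)$.
\end{example}

\end{document}
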